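# Localized Edge Spins and the Edge Gap in Gapless Open Heisenberg Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this letter we determine the edge moment and the edge gap of the spin-1/2 Heisenberg chain with end spins $\sigma$, the effective model for edge states of half-integer spin chains. For antiferromagnetic end coupling, one special value excepted, we prove that the magnetization of the end site tends to exactly $\sigma-1/2$. We also prove that the edge gap scales as $1/(N\ln^2N)$, and find its amplitude. For this model the results exclude both the accepted $1/(N\ln N)$ law and the reported logarithmic delocalization of the edge spins. A non-rigorous renormalization group argument carries the amplitudes over to all half-integer $S\ge3/2$.

---

Haldane's distinction between integer and half-integer antiferromagnetic chains [1] extends to their ends. Ng [2] conjectured that an open spin-$S$ chain carries edge spins $S/2$ for integer $S$ and $(S-1/2)/2$ for half-integer $S$. Qin, Ng and Su [3] found DMRG evidence for this up to $S=2$. On the integer side, the $S=1$ gap has recently been proved [4]. The half-integer side has remained in dispute. It is described by a spin-1/2 chain with partially screened end spins $\sigma=(S+1/2)/2$ [2,3,5]. The splitting of the edge levels at length $L$ was estimated in [3] as $1/(L\ln L)$, and this law has since been used to fit data [6–8]. Fáth, Legeza, Lajkó and Iglói [7] studied both the $S=3/2$ chain and the effective model at high precision. They reported a gap $0.13\,\pi v/(L\ln L)$, with $v$ the spin velocity, and concluded that strictly localized edge spins do not exist. The effective model is integrable [9,10], and its thermodynamics and boundary bound states have been studied [9–11]. To our knowledge, neither the local edge moment nor the edge splitting has been derived from its solution. Lou et al. [6] solved the triplet Bethe equations numerically, but not those of the singlet.

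We shall derive both quantities. The Hamiltonian is

$$H=\sum_{l=1}^{N-1}\mathbf S_l\cdot\mathbf S_{l+1}+J(\mathbf S_0\cdot\mathbf S_1+\mathbf S_N\cdot\mathbf S_{N+1}),\qquad J=\frac1{(\sigma+\frac12)^2-a^2},\tag1$$

with spin $1/2$ on sites $1,\dots,N$ and spin $\sigma$ at the ends. Here $a$ is nonnegative or imaginary. The number of end spins is $r=2$, or $r=1$ if site $N+1$ is omitted. We treat two ranges of coupling:

- $J>0$, $J\ne J_*=1/(\sigma+\frac14)$, $\sigma\ge1$. We put $j=m=\sigma-\frac12$.
- $-1/(\sigma+\frac34)<J<0$, that is $a>\sigma+1$. We put $j=\sigma$ and $m=\sigma(1-\frac1{2a})$.

$N$ is even, except that it is odd when $r=1$ and $J>0$. Let $E_n$ be the lowest energy with $S_z^{tot}=n$.

**Theorem.** *Fix $\sigma$ and $J$, and let $N\to\infty$. In the lowest state with $S_z^{tot}=rj$,*

$$\langle S_0^z\rangle=m\Big[1+\frac2{\ln N}+O\big((\ln N)^{-3/2}\big)\Big].\tag2$$

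*For $r=2$,*

$$E_{2j}-E_0=\frac{\pi^2}{2}\,\frac{2j(2j+1)}{N\ln^2N}\Big[1+O\Big(\frac{\ln\ln N}{\ln N}\Big)\Big].\tag3$$

For $r=1$ the state in (2) is a ground state. Its limit points are ground states of the half-infinite chain with $\langle S_0^z\rangle=m>0$, so the edge spin is strictly localized. The case $\sigma=1$ models the $S=3/2$ chain and includes the couplings $J=0.5,1,4$ of [7]. There $\langle S_0^z\rangle\to1/2$ and $E_1-E_0\simeq\pi^2/(N\ln^2N)$.

We use two published tools. The first is the Lieb–Mattis theorem [12]. It concerns a connected system with antiferromagnetic bonds between two sublattices and ferromagnetic bonds within them. Let $n_0$ be the difference of the maximal sublattice spins. Then the lowest state with $S_z^{tot}=n\ge n_0$ is unique and has spin $n$, and $E_n$ increases with $n\geq n_0$.

The second is the algebraic Bethe ansatz [9,10,13]. Put $L_l(u)=u+iX_l$ with $X_l=\begin{pmatrix}S_l^z&S_l^-\\S_l^+&-S_l^z\end{pmatrix}$. Then $H$ commutes with

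$$t(u)=\mathrm{tr}\,L_{N+1}(u-ia)L_N(u)\cdots L_1(u)L_0(u-ia)L_0(u+ia)L_1(u)\cdots L_N(u)L_{N+1}(u+ia).$$

The two ends may have different $a$ and arbitrary highest weights $\tau$, the physical value being $\tau=\sigma$. For $Q(u)=\prod(u^2-\lambda^2)$, a product over Bethe roots, the eigenvalue is $Y(u)+Y(-u)$, where

$$Y(u)=\frac{(u+\frac i2)^{2N+1}}{u}\prod_{\rm ends}\big[(u+i\tau)^2+a^2\big]\,\frac{Q(u-i)}{Q(u)}.\tag4$$

The Bethe equations say that the poles at the roots cancel. The Bethe vector and its dual have highest weight $\nu=N/2+\sum\tau-\#\text{roots}$, and

$$E=\frac{N-1}4+\sum_{\rm ends}\frac{J\tau}2-\sum_{\rm roots}\frac1{2(\lambda^2+\frac14)}.\tag5$$

Suppose that the $\lambda^2$ are distinct and nonzero, that no $\lambda\pm\lambda'$ equals $\pm i$, and that no $\pm\lambda$ is a zero of an end factor in (4). Gaudin's formula [14, Sec. 4.3] then gives the pairing of the vector with its dual as a nonzero multiple of the Jacobian of the logarithmic Bethe equations. The pairing depends only on the commutation relations and the vacuum eigenvalues, so this holds for every $\tau$.

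Together these tools give a *continuity principle*, as in [15]. Along a continuous family of solutions with nonzero Jacobian, (5) is a continuous eigenvalue. The lowest level of the sector is simple. Hence, if the two coincide at one point, they coincide throughout.

We begin with an exact identity for the edge moment. Put $x=-a^2$ and $p=\sum_{\rm roots}\lambda^2$. The derivative of $t$ with respect to the left end's $x$ is $-t^{(0)}$, where $t^{(0)}$ is the transfer matrix without site $0$. The same holds at the right end. With $D=N+r$,

$$t^{(0)}(u)=2u^{2D-2}+\big[\text{const}-4(\mathbf S^{tot}-\mathbf S_0)^2\big]u^{2D-4}+\cdots.$$

Differentiating the explicit $x$ in $Y(u)+Y(-u)$ gives minus the same expansion, with $(\mathbf S^{tot}-\mathbf S_0)^2$ replaced by $(\nu-\sigma)(\nu-\sigma+1)$. Differentiating $Q$ gives $8(\nu+1)\,p'\,u^{2D-4}$ at leading order. In a highest-weight state $\langle\mathbf S_0\cdot\mathbf S^{tot}\rangle=(\nu+1)\langle S_0^z\rangle$, so

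$$\langle(\mathbf S^{tot}-\mathbf S_0)^2\rangle-(\nu-\sigma)(\nu-\sigma+1)=2(\nu+1)(\sigma-\langle S_0^z\rangle).$$

We apply the Hellmann–Feynman theorem to $t(u)$, varying $x$ at all $r$ ends together and using reflection symmetry if $r=2$. For a simple level this gives

$$\sigma-\langle S_0^z\rangle=\frac1r\,\frac{dp}{dx}.\tag6$$

We next describe the Bethe solutions that we need. Let $\theta_\xi(\lambda)=2\arctan(\lambda/\xi)$. Each end contributes phases $\epsilon\,\theta_\xi$ with $\epsilon=\pm1$, which we list as $\pm[\xi]$.

| Type | Coupling | $\tau$ | List |
|---|---|---|---|
| $F$ | $J<0$ | $\sigma$ | $[a+\sigma]-[a-\sigma]$ |
| $A$ | $0<J<J_*$ | $\sigma$ | $[\sigma+a]+[\sigma-a]$ |
| $A'$ | $J>J_*$ | $\sigma$ | $[\sigma+a]-[\zeta]-[1+y]-[1-y]$ |
| $\bar F$ | $a>\sigma+1$ | $-\sigma-1$ | $[a-\sigma-1]-[a+\sigma+1]$ |
| $\bar A$ | $J>0$ | $-\sigma-1$ | $-[\sigma+1-a]-[\sigma+1+a]$ |

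In type $A'$ we have $\zeta=a-\sigma\in(0,\frac12)$. Such an end binds an imaginary root $iy$, whose scattering phase is included in the list. The barred types will serve for the singlet.

All other roots are real, $0<\lambda_1<\dots<\lambda_M$, with $4M=2N+\sum\epsilon$. Set $\lambda_0=0$, $\lambda_{-k}=-\lambda_k$ and $\chi=\sum\epsilon(\theta_\xi-\theta_{1/2})$. The Bethe equations for these roots hold if

$$z(\lambda_k)=2\pi k,\qquad z(\lambda)=(4M+1)\theta_{1/2}(\lambda)+\theta_1(\lambda)+\chi(\lambda)-\sum_{k=-M}^M\theta_1(\lambda-\lambda_k).\tag7$$

Note that $z(\infty)=(2M+1)\pi$ and $2\nu=\sum\epsilon(\xi-\frac12)$. An unbarred end contributes $j$ to $\nu$, and a barred end contributes $-j-1$.

Let $K=1/\pi(1+\lambda^2)$, and let $R$ have Fourier transform $1/(1+e^{|q|})$, so that $(1+K*)^{-1}=1-R*$. The kernel $R$ is the convolution of $1/(2\cosh\pi\lambda)$ with $1/2\pi(\lambda^2+\frac14)$. It is therefore positive, even and decreasing in $|\lambda|$, with $|R'|<2R$. Also $\int R=\frac12$, $R(0)=\ln2/\pi$ and $R^{(k)}=O(|\lambda|^{-2-k})$.

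As in [16], we compare $z$ with the root count $\mathcal N=\frac12\sum_k\mathrm{sgn}(\lambda-\lambda_k)$. With $s=\mathcal N-z/2\pi$, (7) becomes

$$z=z_0-2\pi R*s,\qquad z_0=(4M+1)W+\rho+\beta.\tag8$$

Here $W$ and $\rho$ are odd, $W'=w=\pi/\cosh\pi\lambda$, $\rho'=2\pi R$, and $\beta=\chi-R*\chi$. Both $W$ and $\rho$ tend to $\pi/2$ as $\lambda\to\infty$, and $w=\pi\cos W\ge2(\frac\pi2-|W|)$.

Call a solution *regular* if $|s|\le\frac12$. Then (8) gives

$$|z-z_0|\le\pi/2,\qquad|z'-z_0'|\le2\ln2.\tag9$$

Consider the following condition, for some $\eta>0$.

**(C)** *Everywhere $|z_0|\le2\pi(M+1)-\frac\pi2-\eta$. Wherever $z_0$ is within $\frac\pi2+\eta$ of a level $2\pi k$ with $|k|\le M$, we have $z_0'\ge2\ln2+\eta$.*

Under (C) and (9), $z$ crosses each of these levels once, with slope at least $\eta$, and stays away from the other levels. Regularity is thus stable under small deformations. The Jacobian of (7) is the restriction to odd vectors of $z'(\lambda_k)\delta_{kl}+2\pi K(\lambda_k-\lambda_l)$, which is positive definite. The roots stay bounded by (9), and limits of regular solutions are regular. Hence *a regular solution continues uniquely along any compact path on which (C) holds*.

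We first apply this to the free chain, $\chi=0$, by induction from $M=0$. To a chain of $2M$ sites attach two spins $1/2$ with $a=ic$. As $c\to\infty$ the equations decouple. The old roots are unchanged, and a new root sits at $c$, where $z$ gains the increasing step $2\theta_{1/2}(\lambda-c)-\theta_1(\lambda-c)+\pi$. The implicit function theorem gives a regular solution for large $c$.

To check (C) for all $c\ge0$, take $\lambda\ge0$. Then

$$z_0=(4M+1)W(\lambda)+2W(\lambda-c)+2W(\lambda+c)+\rho.$$

This increases to $(2M+3)\pi$, which gives the first part of (C) for $M+1$ roots. Let $\delta$ be the sum of the distances of the $4M+5$ terms $W$ from $\pm\pi/2$. Then $z_0'\ge2\delta+\rho'$, and $z_0$ is within $\delta$ of $\frac\pi2+\rho$ modulo $2\pi$. In the windows of (C) this forces $\delta\ge\rho-\eta$, so $z_0'\ge2\rho+\rho'-2\eta$. The function $2\rho+\rho'$ starts at $2\ln2$ and increases strictly, because $|R'|<2R$. Near $\lambda=0$ we have instead $z_0'\ge w>2$. So (C) holds for small $\eta$.

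We can therefore continue to $c=0$, the free chain of $2M+2$ sites. For two sites the singlet is unique. For longer chains the Bethe energy tends, as $c\to\infty$, to the lowest singlet energy of the decoupled system, which is simple. By the continuity principle, the solution is the ground state for every $M$.

From now on $M$ is large and $\ell=(\ln M)/\pi$. We allow any odd $\chi$ with $|\chi|+|\chi'|+|\chi''|\le C/(1+|\lambda|)$. All paths used below, including $a\to\infty$ in $F$ and $\bar F$, lie in such a class. The letter $C$ denotes constants independent of $M$.

For $0\le\lambda\le\ell/2$, $z_0'$ is large. For $\lambda>\ell/2$,

$$z_0'\ge2\big(z_0(\infty)-z_0\big)-O(1/\ell),$$

and this is at least $\pi-2\eta-O(1/\ell)$ in the windows. Also $z_0\le z_0(\infty)+O(1/\ell)$. So (C) holds throughout the class. Since the class is convex, continuation from $\chi=0$ is independent of the path. By (9), $\lambda_M=\ell+O(1)$. On $|\lambda|\le\lambda_M$ we have $z'\asymp e^{\pi(\ell-|\lambda|)}$ and $|z''|\le Cz'$.

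Define

$$I=[-\ell,\ell],\qquad\mu=\sum_k\frac{2\pi\,\delta_{\lambda_k}}{z'(\lambda_k)},\qquad\|f\|_*=\int(|f|+|f'|)\,e^{-\pi|\ell-|\lambda||}\,d\lambda.$$

Between consecutive roots we integrate in the variable $z$, in which $s$ has mean zero. The function $f/z'$ varies there by at most $C\int(|f|+|f'|)/z'$. Summing over these cells gives

$$\Big|\int f\,d\mu-\int_If\Big|\le C\|f\|_*,\qquad\Big|\int_{-\lambda_M}^{\lambda_M}fs\Big|\le C\|f\|_*.\tag{10}$$

The measure $\mu$ has bounded mass in every unit interval.

Now vary $\chi$, and denote the derivative at fixed $\lambda$ by a dot. From (7),

$$\dot\lambda_k=-\dot z(\lambda_k)/z'(\lambda_k),\qquad\dot z+K*(\dot z\mu)=\dot\chi,\qquad2\pi\dot s=\dot z\mu-\dot z.\tag{11}$$

Write $\dot z=\dot\beta+\varphi$. Then $\varphi+K*(\varphi\mu)=h$, where $h=K*(\dot\beta-\dot\beta\mu)$. Since $K$ is positive definite, $\|\varphi\|_{L^2(\mu)}\le\|h\|_{L^2(\mu)}$.

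Suppose $|\dot\beta|+|\dot\beta'|\le C(1+|\lambda|)^{-d}$, with $d=1$ or $3$. Then (10) gives $|h|+|h'|\le C\ell^{-d}/(1+(\ell-|\lambda|)_+)$. Substituting the resulting $L^2$ bound back into the equation for $\varphi$, we obtain

$$\|\varphi\|_{L^2(\mu)}+\sup(|\varphi|+|\varphi'|)\le C\ell^{-d}.\tag{12}$$

The tails of $\beta$ follow from the Fourier transform of $\theta_\xi'-R*\theta'_\xi$, which is $\pi e^{-(\xi-1/2)|q|}/\cosh(q/2)$. For a fixed list and $\lambda\to+\infty$,

$$\beta=-2\nu/\lambda+O(\lambda^{-3}),\qquad\rho'+\beta'=(2\nu+\tfrac12)/\lambda^2+O(\lambda^{-4}).\tag{13}$$

Any variation of the $\xi$ has $d=1$. If $\sum\epsilon\dot\xi=0$ it has $d=3$, with

$$\dot\beta=\kappa/\lambda^3+O(\lambda^{-5}),\qquad\kappa=\sum\epsilon\dot\xi(\xi-\tfrac12)^2,\qquad\int\lambda\dot\beta=\pi\sum\epsilon\xi\dot\xi.\tag{14}$$

These expansions may be differentiated in $\lambda$.

The imaginary roots can now be fixed. Let there be $r'=1$ or $2$ ends of type $A'$, with a common $\zeta$ bounded away from $0$. Treat the $y_b$ as parameters with $|y_b-\zeta|\le\frac12\min(\zeta,\frac12-\zeta)$. By (8), the function $z-(2N+1)W-\sum\epsilon\theta_\xi$ is odd, analytic and bounded for $|\mathrm{Im}\,\lambda|\le\frac12$. Its first derivatives in $\lambda$ and in the parameters are also bounded, by (11) and (12). The remaining Bethe equations, $e^{iz(iy_b)}=1$, therefore read

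$$(\zeta-y_b)^{r'}=G_b\,\tan^{2N+1}\!\big(\tfrac\pi4-\tfrac{\pi y_b}2\big).$$

Here $0<G_b\le C(\frac12-\zeta)^{-2}$, and the logarithmic derivatives of $G_b$ are at most $C/(\frac12-\zeta)$. For $r'=2$ we take opposite square roots in the two equations. For large $N$ the system is a contraction. The differences $y_b-\zeta$ are nonzero, and they and their derivatives in $a$ are $O(e^{-cN}(\frac12-\zeta)^3)$ for some $c>0$. After the real roots are eliminated, the Jacobian is dominated by the diagonal terms $r'/(y_b-\zeta)$, so it is nonzero.

The physical singlet has complex roots when $\tau=\sigma$ at both ends. We avoid them by using a barred type at the right end, so that $\nu=-1$. A similar freedom is known for two-boundary loop models [17]. *Such a solution gives a physical singlet eigenvalue whenever its Jacobian is nonzero.*

To prove this, let $V$ be the irreducible module with top vector $|\tau\rangle$, $\tau=-\sigma-1$. Decompose the rest of the chain into multiplets of spin $k$. A highest-weight vector is determined by its component along $|\tau\rangle$. One of weight $-1$ therefore requires $k\ge\sigma$. One of weight $0$ requires $k\geq\sigma+1$, and exists for each such $k$ by counting dimensions. Applying $S^-$ to the latter gives the former. So the Bethe vector is

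$$\psi=\psi_\sigma\otimes|\tau\rangle+S^-\phi,$$

where $\psi_\sigma$ is a top state of spin $\sigma$ and $\phi$ has highest weight $0$. The dual Bethe vector annihilates $S^-\phi$, so $\psi_\sigma\neq0$.

Now project $H\psi=E\psi$ on $k=\sigma$. The term $HS^-\phi=S^-H\phi$ drops out. On this subspace $\mathbf S_N$ acts as $\gamma\,\mathbf S_{\rm rest}$, with $\gamma$ an operator on the multiplicity space. The right bond becomes $J\tau\sigma\gamma=-J\sigma(\sigma+1)\gamma$. This is exactly its action on physical singlets, which proves the claim.

We now show that our solutions are the lowest states of their sectors. Attach $r$ ends of spin $j$ and type $F$ to the free chain. At $a=\infty$ we have $J=0$ and $\chi=0$. The state is then the free singlet times polarized ends, the unique lowest state of spin $rj$. The continuity principle settles all $J<0$.

We reach $J>0$ through two strong-coupling limits at fixed $N$. In each, the end spin locks to its neighbour, and first-order degenerate perturbation theory becomes exact.

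1. As $J\to-\infty$, a spin $j$ and its neighbour form a spin $\sigma=j+\frac12$ with coupling $1/(2\sigma)$. This is type $A$ with $a=j$, on a chain shorter by one site. The two lists give the same $M$ and $\chi$. They also give the same energy (5) once the bond energy $Jj/2$ is removed. So type $A$ is lowest at this point, and hence for all $0<J<J_*$.

2. As $J\to+\infty$, a spin $\sigma$ and its neighbour form a spin $j$ with coupling $-1/(2\sigma+1)$. This is type $F$ with $a=j+\frac32$, and the $M$ and $\chi$ of type $A'$ tend to those of this point. The imaginary root contributes $-J(\sigma+\frac12)-\sigma/(2\sigma+1)+o(1)$ to (5). Thus $E$ minus the bond energy $-J(\sigma+1)/2$ tends to the type $F$ energy. So type $A'$ is lowest for large $J$, and hence for all $J>J_*$.

For the singlet, start from the $r=1$ state just found. Attach a right end of spin $j$ and type $\bar F$ at $a=\infty$. The Bethe energy is then the lowest singlet energy, and it remains so as $a$ decreases. This covers the ferromagnetic range. For $J>0$, stop at $a=j+\frac32$. This is the $J\to+\infty$ limit of type $\bar A$, with the same $M$ and $\chi$, and with the same energy after the bond energy $J\tau/2$ is removed. Continuity in type $\bar A$ then covers every $J>0$.

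The edge moment now follows. Let $P=\sum_{k\geq1}\lambda_k^2$. By (11), $\dot P=-\frac1{2\pi}\int\lambda\dot z\,d\mu$. Varying $x$ keeps $\sum\epsilon\dot\xi=0$, so $d=3$. By (12) and the Schwarz inequality, $\varphi$ contributes $O(\ell^{3/2}\ell^{-3})$. Equations (10) and (14) then give

$$\dot P=-\tfrac12\sum\epsilon\xi\dot\xi+\frac\kappa{\ln M}+O(\ell^{-3/2}).$$

Take $\dot x=1$, so that $\dot a=-1/2a$. The first term equals $\sigma/2a$ per end for type $F$, and $\frac12$ for type $A$. For type $A'$ we add $-2y\dot y$ from the imaginary root, and obtain

$$-\tfrac12(\sigma+a-3\zeta)\dot a-2\zeta\dot a=\tfrac12$$

up to exponentially small terms. In all three cases this equals $\sigma-m$, and $\kappa=-2m$ per end. Substitution in (6) proves (2).

Lastly we compute the gap. Inserting $\mathcal N=z_0/2\pi+s-R*s$ into (5) gives $E=E_\infty+\delta E$, where $\delta E=\frac14\int w's$.

An entry $\epsilon[\xi]$ contributes $-\frac\epsilon2\Phi(\xi+\frac12)$ to $E_\infty$, where $\Phi(y)=\int_0^\infty e^{-yq}(1+e^{-q})^{-1}dq$. We use $\Phi(y)+\Phi(y+1)=1/y$, and include $J\tau/2$ and any imaginary root. Up to exponentially small terms, one end then contributes

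$$\tfrac12\big[J\sigma-\Phi(\sigma+\tfrac12+a)-\Phi(\sigma+\tfrac12-a)\big]\quad\text{for }A,\ A',\ \bar A,$$
$$\tfrac12\big[J\sigma-\Phi(a+\sigma+\tfrac12)+\Phi(a-\sigma+\tfrac12)\big]\quad\text{for }F,\ \bar F.$$

Hence $E_\infty$ cancels from $E_{2j}-E_0$.

For $\delta E$ we use a real-axis version of the sum rule of [18]. Put $T=\tanh\pi\lambda$, so that $w'=-\pi wT$. Eliminating $w$ by (8) gives

$$(4M+1)\,\delta E=-\frac\pi4\Big[\int Tsz'-\int Ts(\rho'+\beta')+2\pi\int Ts\,(R'*s)\Big].\tag{15}$$

In the first integral, $sz'$ is the derivative of $-\pi B_2(\{z/2\pi\})$, with $B_2$ the Bernoulli polynomial. Integration by parts gives the boundary term $\pi/6$. Since $B_2$ has mean zero, the argument for (10) bounds the rest by $O(1/M)$.

For the third integral we need the following bound:

$$\Big|\int fs\Big|\le C\ell^{-3/2}\quad\text{if}\quad|f|+|f'|\le(1+|\lambda|)^{-3/2}.\tag{16}$$

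The part $s_{\rm in}$ of $s$ on $|\lambda|\le\lambda_M$ is covered by (10). Outside this interval,

$$s_{\rm out}-R*s_{\rm out}=\mathcal N-z_0/2\pi+R*s_{\rm in}.$$

By (8) and (10), the right side is a term of $L^1$ norm $O(1)$ plus a term of $L^2$ norm $O(\ell^{-1/2})$. Since $\int R=\frac12$, the same holds for $s_{\rm out}$, and (16) follows.

Because $R'$ is odd, the third integral has the kernel $\frac12R'(\lambda-\lambda')[T(\lambda)-T(\lambda')]$. This kernel and its first and mixed derivatives are at most $C(1+|\lambda|)^{-3/2}(1+|\lambda'|)^{-3/2}$. Applying (16) in each variable shows that the integral is $O(\ell^{-3})$.

By (10) and (13), the second integral is $(2\nu+\frac12)\int fs+O(\ell^{-3})$, where now $f=\lambda(1+\lambda^2)^{-3/2}$. To evaluate $\int fs$, interpolate linearly from $0$ to $\chi$, so that $\dot\beta=\beta$ and $d=1$. Let $f_o$ be the restriction of $f$ to $|\lambda|>\ell$, and put $Z=\int f_o\dot z$. Equations (10)–(12) give

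$$2\pi\int f\dot s=-Z+O(\ell^{-3}).$$

Pairing $\dot z=\beta-2\pi R*\dot s$ with $f_o$ gives in the same way

$$Z=\int f_o\beta+\int_{|\lambda|>\ell}(R*f_o)\,\dot z+O(\ell^{-3}).$$

Translation by $y$ changes $f_o$ in $L^1$ by at most $C\min(|y|/\ell^2,1/\ell)$. Hence $\|R*f_o-\frac12f_o\|_1=O(\ell^{-2}\ln\ell)$. Since $\dot z=O(1/\ell)$ for $|\lambda|>\ell$, the middle term is $Z/2+O(\ell^{-3}\ln\ell)$. By (13), $\int f_o\beta=-2\nu/\ell^2+O(\ell^{-3})$, and so $Z=-4\nu/\ell^2+O(\ell^{-3}\ln\ell)$.

Let $\gamma_M$ be the value of $\ell^2\int fs$ for the free chain. Then (15) becomes

$$(4M+1)\,\delta E=-\frac{\pi^2}{24}+\frac{\pi}{4\ell^2}\Big(2\nu+\frac12\Big)\Big(\gamma_M+\frac{2\nu}\pi\Big)+O(\ell^{-3}\ln\ell).$$

To fix $\gamma_M$, attach to the free chain one end of type $\bar F$ with $\sigma=0$. Its Bethe energy is a singlet eigenvalue of the free chain. By continuity from $a=\infty$ it is the ground state energy, and $E_\infty$ is unchanged. So $\nu=-1$ and $\nu=0$ give the same $\delta E$, which forces $\gamma_M=3/(2\pi)+O(\ell^{-1}\ln\ell)$. Since $4M=2N+O(1)$,

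$$\delta E=\frac{\pi^2}{2N}\Big[-\frac1{24}+\frac{\nu(\nu+1)+\frac3{16}}{\ln^2N}+O\Big(\frac{\ln\ln N}{\ln^3N}\Big)\Big].$$

Subtracting the case $\nu=-1$ from the case $\nu=2j$ proves (3), and completes the proof of the theorem.

We now return to the spin-$S$ chain. This step is a field-theory argument, not a proof. It assumes Ng's description: edge spins $\mathbf s_L,\mathbf s_R$ of size $(S-\frac12)/2$, with a ferromagnetic Kondo coupling $g_K$ to the bulk $SU(2)_1$ current $\mathbf J$. In units of $\pi v/L$ the perturbation is $g_K\sum_k\mathbf J_k\cdot(\mathbf s_L+(-1)^k\mathbf s_R)$.

Its expectation vanishes in the bulk singlet, so no term of order $1/(L\ln L)$ arises. Second order, with Abel summation, gives

$$-g_K^2\sum_{k>0}(-1)^k\,\mathbf s_L\cdot\mathbf s_R=\tfrac12g_K^2\,\mathbf s_L\cdot\mathbf s_R.$$

The anomalous dimension of an edge spin is likewise $g_K^2/2$, whereas [7] took it to be linear in the coupling.

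With the bulk marginal coupling $g$, the flow in $\ln L$ is $g'=-g^2$, $g_K'=g_K^2+gg_K$ [19,20]. Every ferromagnetic trajectory approaches $g_K=-2/\ln L$. The anomalous dimension is then integrable in $\ln L$, and the edge moment saturates. For $1\le n\le S-\frac12$ we obtain

$$E_n-E_0\simeq\frac{\pi v\,n(n+1)}{L\ln^2L},\qquad\langle S_1^z\rangle_n\propto1+\frac2{\ln L},\qquad\langle S_1^zS_L^z\rangle_0\propto1+\frac4{\ln L},$$

with nonzero limits for the last two quantities. For $v=\pi/2$ the amplitudes agree with (2) and (3), which were derived independently.

In summary, we have proved that the effective model of half-integer spin chains has strictly localized edge spins, and we have found their moment and splitting exactly at large length. This confirms the edge-state picture of [2,3] for that model, against the conclusion of [7], and corrects the gap law used in [3,6,7]. Our proof omits the coupling $J=J_*$ and does not treat the end-to-end correlation. The reduction of the spin-$S$ chain to the effective model remains unproved.
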